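\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\one}{\mathbf 1}

\title{Counting the zeros of Epstein zeta functions\\ with Rouch\'e's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonek and Lee proved an asymptotic formula, with an error term, for the number
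of zeros of an Epstein zeta function of class number greater than one in a strip
$\sigma_1<\Re s\le\sigma_2$ to the right of the critical line. We give a short
proof of their theorem, including the positivity of the main term when
$\sigma_1\le1$. The proof couples a random vertical shift of the function with
its random model and applies Rouch\'e's theorem. It saves a power of $\log T$
whose exponent does not depend on the form.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020).} 11M26, 11M41.

\section{Introduction and statement of results}

Fix a positive definite integral binary quadratic form $Q$ of discriminant $D<0$,
and let $r(n)$ be the number of representations of $n$ by $Q$. With
$s=\sigma+it$, its Epstein zeta function is
\[
E(s)=\sum_{n\ge1}\frac{r(n)}{n^s}\qquad(\sigma>1).
\]
This continues analytically to $\C$ apart from a simple pole at $s=1$, and
$(\sqrt{|D|}/2\pi)^s\Gamma(s)E(s)$ is invariant under $s\mapsto1-s$.
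Let $h$ be the class number of $K=\mathbb Q(\sqrt D)$. As in the earlier proofs,
we take $D$ to be the discriminant of $K$. The remark at the end of the paper
removes this restriction.

We are concerned with the number $N_E(\sigma_1,\sigma_2;T)$ of zeros
$\beta+i\gamma$ of $E$, counted with multiplicity, for which
$\sigma_1<\beta\le\sigma_2$ and $T\le\gamma\le2T$. Suppose that $h>1$.
Davenport and Heilbronn \cite{DH} found infinitely many zeros with $\beta>1$.
Voronin \cite{V} showed that each strip with $1/2<\sigma_1<\sigma_2<1$ contains
$\gg T$ zeros up to height $T$, and Lee \cite{Le1} obtained an asymptotic formula.
Gonek and Lee \cite{GL} then supplied an error term.

\begin{thmA}[Gonek and Lee]
Let $h>1$ and $1/2<\sigma_1<\sigma_2$. For some absolute constant $b>0$,
\[
N_E(\sigma_1,\sigma_2;T)=cT+O\big(T\exp(-b\sqrt{\log\log T})\big).
\]
Here $c=c(\sigma_1,\sigma_2,Q)\ge0$, and $c>0$ when $\sigma_1\le1$.
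\end{thmA}

For $h=2$ or $3$, Lee \cite{Le2} reduced the error to
$O(T(\log T)^{-\sigma_1/2}\log\log T)$ in the critical strip. In general,
Lamzouri \cite{La} simplified the last part of the argument in \cite{GL} and
proved the following result, in which $J$ is the number of characters of the
class group up to complex conjugation.

\begin{thmB}[Lamzouri]
If $h>1$ and $1/2<\sigma_1<\sigma_2<1$, the error term in Theorem~A is
$O(T(\log T)^{-\sigma_1/(4J+2)+o(1)})$.
\end{thmB}

Our purpose is to give a short proof of Theorem~A that uses none of these
results. We obtain it in the following form.

\begin{thm}\label{main}
Let $h>1$, $1/2<\sigma_1<\sigma_2$ and $0<\delta<\frac13\min(1,2\sigma_1-1)$. Then
\[
N_E(\sigma_1,\sigma_2;T)=cT+O\big(T(\log T)^{-\delta}\big),
\]
where $c=c(\sigma_1,\sigma_2,Q)\ge0$, and $c>0$ when $\sigma_1\le1$.
\end{thm}

This gives Theorem~A with $b=1$, and indeed with any fixed $b$. The exponent is
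better than that of Theorem~B when $\sigma_1>(4J+2)/(8J+1)$, and worse for
smaller $\sigma_1$.

Like the earlier authors, we write $E$ in terms of the Hecke $L$-functions of
the class group. Since $L(s,\chi)=L(s,\overline\chi)$, we keep one character
from each set $\{\chi,\overline\chi\}$. Call these $\chi_1,\dots,\chi_J$, with
$\chi_1$ principal. If $\mathcal C_Q$ is the ideal class of $Q$ and $w$ is the
number of units of $K$, then
\begin{equation}\label{hecke}
E(s)=\sum_{j\le J}c_jL(s,\chi_j),\qquad
c_j=\frac wh\sum_{\chi\in\{\chi_j,\overline\chi_j\}}\chi(\mathcal C_Q).
\end{equation}

The proofs of Theorems~A and~B follow Lamzouri, Lester and Radziwi\l\l\
\cite{LLR1}. They use Littlewood's lemma to reduce the problem to the mean of
$\log|E(\sigma+it)|$, and then need three substantial results:
a discrepancy bound for the joint distribution of the $\log L(\sigma+it,\chi_j)$,
which rests on a zero-density theorem and on high moments of Dirichlet polynomials;
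bounds for high moments of $\log|E(\sigma+it)|$;
and Lee's theorem that the limiting mean is twice differentiable in $\sigma$.
The positivity of $c$ comes from \cite{Le1}, which relies in part on Voronin's
theorem. We avoid all of this by comparing numbers of zeros directly.

By a \emph{Steinhaus sequence} we mean independent random variables $X(p)$,
indexed by the primes and uniform on the unit circle. We extend $X$ to a
completely multiplicative function. The random model of $E$ is
\begin{equation}\label{model}
E_X(s)=\sum_{j\le J}c_j\prod_p\prod_{\fp\mid p}
\Big(1-\frac{\chi_j(\fp)X(\mathfrak N\fp)}{(\mathfrak N\fp)^s}\Big)^{-1}
\qquad(\sigma>1/2),
\end{equation}
where $\mathfrak N$ denotes the norm. The constant $c$ will be the expected number
of zeros of $E_X$ in the rectangle
\[
R=\{s:\ \sigma_1<\sigma\le\sigma_2,\ |t|\le1/2\}.
\]
Our main tool places $E_X$ and a shift of $E$ close together on one
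probability space.

\begin{thm}\label{coupling}
Let $0<\theta<1$, and let $\cD$ be a closed disc in the half-plane
$\sigma>(1+\theta)/2$. For each large $T$ there are, on a common probability
space, a Steinhaus sequence $X$ and a real random variable $\tau$ with density at
most $1/T$, such that the event $G=\{T\le\tau\le2T\}$ has probability
$1-O(T^{-1/4})$ and
\[
\E\Big(\one_G\max_{s\in\cD}|E(s+i\tau)-E_X(s)|^2\Big)\ll(\log T)^{-\theta}.
\]
\end{thm}

Since $E_X$ is rarely small on $\partial R$, Rouch\'e's theorem shows that the
two functions usually have the same number of zeros in $R$. Taking expectations
gives the formula in Theorem~\ref{main}.

Several of the ideas are borrowed. The transfer of zeros by Rouch\'e's theorem
goes back to Bohr and is the usual source of lower bounds such as Voronin's.
Bagchi \cite{Ba} treated vertical shifts as random holomorphic functions.
His limit theorem for $\zeta(s)$ was made effective, by another method, in
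\cite{LLR2}, where a contour is also replaced by finitely many points as in our
Lemma~\ref{small}. Smoothing the phases $p^{-it}$ by band-limited kernels whose
widths depend on $p$ appears in work of Dong, Feng and Wang \cite[\S4]{DFW} on
zeta sums. Their smoothed phases are nearly independent; we smooth the height as
well, which makes them exactly independent. Lemma~\ref{density} follows the
method of Jessen and Wintner \cite{JW}, and a relative of \eqref{ball} occurs in
\cite{LL}. The proof that $c>0$ adapts the fixed point argument of Saias and
Weingartner \cite{SW}.

Throughout, $T$ is large and $\varepsilon>0$ is arbitrarily small. Implied
constants, and the positive constants $B$ and $C$, may depend on $Q$ and on the
fixed parameters and compact sets under discussion, but never on $T$.
Bold letters denote vectors in $\C^J$, which has the usual inner product.
We write $f_u(s)=E(s+iu)$, and $\nu(f)$ for the number of zeros of $f$ in $R$.

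\section{Basic lemmas}

Besides \eqref{hecke}, we take the following classical facts from number theory.
\begin{enumerate}
\item[(i)] We have $r(n)\ll n^\varepsilon$, and $E(s)$ grows at most polynomially
in vertical strips.
\item[(ii)] For $U\ge1$ we have $\int_{-U}^U|E(\frac12+it)|^2\,dt\ll U^{1+\varepsilon}$.
This follows from the approximate functional equation and the mean value theorem
for Dirichlet polynomials \cite[Theorems 5.3 and 9.1]{IK}; see also \cite{Mu}.
\item[(iii)] Each ideal class contains $(1+o(1))x/(h\log x)$ prime ideals of norm
at most $x$, as $x\to\infty$ (Landau \cite{Lan}).
\end{enumerate}
We also note that if $\cD$ is a closed disc, $\cD'$ is a larger concentric one
and $k\ge1$, then Cauchy's formula gives, for $f$ holomorphic on $\cD'$,
\begin{equation}\label{cauchy}
\max_{\cD}|f|^k+\max_{\cD}|f'|^k\ll\int_{\partial\cD'}|f(s)|^k\,|ds|.
\end{equation}

\begin{lemma}\label{jensen}
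Let $1/2<\alpha<\sigma_1$. There is a closed disc $\cD$ in the half-plane
$\sigma>\alpha$, containing $\overline R$ in its interior, such that
\[
\nu(f)\ll\log\big(2+\max_{\cD}|f|\big)
\]
uniformly for $f=f_u$ with $u$ large, and for $f=E_X$ whenever this is
holomorphic in $\sigma>1/2$.
\end{lemma}

\begin{proof}
Take the disc with centre $A$ and radius $A-(\alpha+\sigma_1)/2$. It contains
$\overline R$ in its interior if the real number $A$ is large. In $\sigma>1$ each
$f$ is a Dirichlet series whose coefficients have moduli $r(n)$. For large fixed
$A$ the first nonzero term dominates at $s=A$, so $|f(A)|\gg1$ uniformly.
Now apply Jensen's formula.
\end{proof}

Fix a smooth function $\phi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and
vanishes on $[1,\infty)$. Put
\[
N=\sqrt T,\qquad P(s)=\sum_{n\le N}\frac{r(n)\phi(n/N)}{n^s}.
\]

\begin{lemma}\label{approx}
Uniformly for $s$ in a compact subset of $\sigma>1/2$,
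\[
\frac1T\int_T^{2T}|E(s+iu)-P(s+iu)|^2\,du\ll T^{1/2-\sigma+\varepsilon}.
\]
\end{lemma}

\begin{proof}
The Mellin transform $\widetilde\phi(z)=-z^{-1}\int_0^\infty\phi'(x)x^z\,dx$
decays faster than any power in vertical strips. Its only pole is at $0$, with
residue $1$. In the formula
\[
P(s+iu)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}E(s+iu+z)\widetilde\phi(z)N^z\,dz
\]
we move the contour to $\Re z=1/2-\sigma$. The pole at $0$ contributes $E(s+iu)$,
and the pole of $E$ contributes $O(N^{1-\sigma}T^{-3})$. By the Cauchy--Schwarz
inequality,
\[
|E(s+iu)-P(s+iu)|^2\ll N^{1-2\sigma}\Big(1+\int_{-\infty}^\infty
\frac{|E(\frac12+i(t+u+v))|^2}{(1+|v|)^3}\,dv\Big).
\]
By (ii), the integral of the numerator over $T\le u\le2T$ is
$\ll(T+|v|)^{1+\varepsilon}$, which gives the result.
\end{proof}

\section{Lemmas on the random model}

We collect the logarithms of the $J$ Euler factors at $p$ in the vector
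\begin{equation}\label{local}
\bl_p(x)=\Big(-\sum_{\fp\mid p}\log\big(1-\chi_j(\fp)x^{\deg\fp}\big)\Big)_{j\le J}
=\ba(p)x+O(|x|^2)\qquad(|x|\le p^{-1/2}).
\end{equation}
Here $\ba(p)$ is bounded. By Kolmogorov's theorem, $\sum_p\ba(p)X(p)p^{-s}$
converges almost surely at $s=1/2+1/m$ for all integers $m\ge1$. Being a
Dirichlet series, it then converges locally uniformly in $\sigma>1/2$. Thus
\[
\bZ(s)=\sum_p\bl_p(X(p)p^{-s})\qquad\text{and}\qquad
E_X(s)=\sum_{j\le J}c_je^{Z_j(s)}
\]
are almost surely holomorphic there. If we restrict \eqref{model} to $p\le y$, we
get the sum of $r(n)X(n)n^{-s}$ over those $n$ with no prime factor above $y$.
The $X(n)$ are orthonormal, so letting $y\to\infty$ shows that, for each $s$ with
$\sigma>1/2$,
\begin{equation}\label{series}
E_X(s)=\sum_{n\ge1}\frac{r(n)X(n)}{n^s}\qquad\text{in mean square.}
\end{equation}

\begin{lemma}\label{basis}
There is a basis $\ba_1,\dots,\ba_J$ of $\C^J$ such that each set
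$\cP_j=\{p:\ba(p)=\ba_j\}$ contains $\gg x/\log x$ primes in $(x,2x]$ for all
large $x$.
\end{lemma}

\begin{proof}
If $p$ splits and has a prime factor in the class $\mathcal C$, then
$\ba(p)=(\chi_j(\mathcal C)+\overline\chi_j(\mathcal C))_{j\le J}$. As $\mathcal C$
varies these vectors span $\C^J$, because the functions $\chi_j+\overline\chi_j$
are linearly independent. Choose a basis among them and apply (iii). The primes
that do not split account for only $O(\sqrt x)$ of the prime ideals.
\end{proof}

\begin{lemma}\label{density}
Let $k\ge1$. Uniformly for $s$ in a compact subset of $\sigma>1/2$, we have
$\E e^{k|\bZ(s)|}\ll1$, and $\bZ(s)$ has a bounded density on $\C^J$.
\end{lemma}

\begin{proof}
For $\by\in\C^J$ put $U_p=\Re\langle\bl_p(X(p)p^{-s}),\by\rangle$. These variables
are independent and have mean zero. By \eqref{local} and Parseval's identity,
\[
|U_p|\le C|\by|p^{-\sigma},\qquad
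\E U_p^2\ge\tfrac12|\langle\ba(p),\by\rangle|^2p^{-2\sigma}.
\]
For fixed $\by$ we have $\E e^{U_p}=1+O(p^{-2\sigma})$, so
$\E e^{\Re\langle\bZ(s),\by\rangle}\ll1$ by Fatou's lemma. This proves the first
claim, since $k|\bz|\le\max_{\by}\Re\langle\bz,\by\rangle$ for all $\bz$, with
$\by$ running over a suitable finite set.

Now let $|\by|$ be large, put $x=(C|\by|)^{1/\sigma}$, and choose $j$ with
$|\langle\ba_j,\by\rangle|\gg|\by|$. For $p\in\cP_j\cap(x,2x]$ we have $|U_p|\le1$
and $\E U_p^2\gg1$. For these primes Taylor's formula gives
\[
|\E e^{iU_p}|\le1-\tfrac12\E U_p^2+\tfrac16\E|U_p|^3\le1-\tfrac13\E U_p^2.
\]
By Lemma~\ref{basis},
\[
\big|\E e^{i\Re\langle\bZ(s),\by\rangle}\big|=\prod_p|\E e^{iU_p}|\le e^{-Bx/\log x}.
\]
Hence the characteristic function of $\bZ(s)$ has bounded $L^1$ norm, and Fourier
inversion proves the second claim.
\end{proof}

It follows from Lemma~\ref{density} and \eqref{cauchy} that, for each closed disc
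$\cD$ in $\sigma>1/2$ and each $k\ge1$,
\begin{equation}\label{moments}
\E\max_{\cD}|E_X|^k+\E\max_{\cD}|E_X'|^k<\infty.
\end{equation}

\begin{lemma}\label{small}
Fix $0<\eta<1/2$. For $0<\lambda<1$ we have
$\Prob\big(\min_{\partial R}|E_X|\le\lambda\big)\ll\lambda^{1-2\eta}$.
\end{lemma}

\begin{proof}
We may suppose that $\lambda$ is small. Define $M$ by $e^{3M}=\lambda^{-\eta}$.
For fixed $z_2,\dots,z_J$, the map $z_1\mapsto\sum_jc_je^{z_j}$ takes each value
$O(M)$ times on $|z_1|\le M$. Its Jacobian there is $\gg e^{-2M}$, since
$c_1=w/h\ne0$. The set of $\bz$ with $|\bz|\le M$ and
$|\sum_jc_je^{z_j}|\le2\lambda$ therefore has volume
$\ll M^{2J-1}e^{2M}\lambda^2\ll\lambda^{2-\eta}$. Lemma~\ref{density} with
$k=6/\eta$ now gives, uniformly for $s\in\partial R$,
\begin{equation}\label{ball}
\Prob(|E_X(s)|\le2\lambda)\ll\lambda^{2-\eta}+e^{-kM}\ll\lambda^{2-\eta}.
\end{equation}
Place $O(\lambda^{-1-\eta})$ points along $\partial R$ at spacing at most
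$\lambda^{1+\eta}$. If $\min_{\partial R}|E_X|\le\lambda$, then either
$|E_X|\le2\lambda$ at one of these points, or
$\max_{\partial R}|E_X'|>\lambda^{-\eta}$. The first event has probability
$O(\lambda^{1-2\eta})$ by \eqref{ball}. The second has probability $O(\lambda)$ by
\eqref{moments} with $k=1/\eta$.
\end{proof}

\section{Proof of Theorem~\ref{coupling}}

\subsection{Construction of $\tau$ and $X$}

Let $\xi$ have the Fej\'er density $(1-\cos x)/(\pi x^2)$ on $\mathbb R$, so that
\[
\E e^{iv\xi}=(1-|v|)_+\qquad\text{and}\qquad\Prob(|\xi|>x)\ll1/x,
\]
where $a_+=\max(a,0)$. Take a copy $\xi_p$ of $\xi$ for each prime, and a variable
$\tau_0$ uniform on $[T,2T]$, with $\tau_0$, $\xi$ and all the $\xi_p$ independent.
Recall that $N=\sqrt T$. Let $Y$ be the largest integer with $Y!\le N$, so that
$Y\gg\log T/\log\log T$. We define
\[
\tau=\tau_0+N\xi,\qquad W(p)=e^{ip\xi_p/Y},\qquad X(p)=p^{-i\tau}W(p).
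\]
The density of $\tau$ is at most $1/T$, because that of $\tau_0$ is. The event $G$
holds unless $|\xi|>T^{1/4}$ or $\tau_0$ is within $T^{3/4}$ of $T$ or $2T$.
Thus $\Prob(G)=1-O(T^{-1/4})$. Distinct positive integers $m,n\le N$ satisfy
$|\log(m/n)|\ge1/N$, and hence
\begin{equation}\label{orth}
\E(m/n)^{-i\tau}=(1-N|\log(m/n)|)_+\;\E(m/n)^{-i\tau_0}=0.
\end{equation}

To see that $X$ is a Steinhaus sequence, take integers $k_p$, almost all zero but
not all zero, and write $\prod_pp^{k_p}=m/n$ in lowest terms. Then
\[
\E\prod_pX(p)^{k_p}=\E(m/n)^{-i\tau}\cdot\prod_p\Big(1-\frac{|k_p|p}{Y}\Big)_+.
\]
If the last product is nonzero, then $|k_p|\le\lfloor Y/p\rfloor$ for every $p$.
In that case $m$ and $n$ divide $Y!$, and the first factor vanishes by
\eqref{orth}. So all nontrivial Fourier coefficients of the law of $X$ vanish,
as required.

\subsection{Completion of the proof of Theorem~\ref{coupling}}

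Choose $\theta'\in(\theta,1)$ and a disc $\cD'$, concentric with $\cD$ and larger,
such that $\cD'$ lies in $\sigma>(1+\theta')/2$. By \eqref{cauchy} it is enough to
show that
\begin{equation}\label{pointwise}
\E\big(\one_G|E(s+i\tau)-E_X(s)|^2\big)\ll Y^{-\theta'}
\end{equation}
uniformly for $s\in\partial\cD'$. For such $s$ we have
$\sum_nr(n)^2n^{\theta'-2\sigma}\ll1$ by (i). Put
$P_X(s)=\sum_{n\le N}r(n)\phi(n/N)X(n)n^{-s}$. Lemma~\ref{approx} and the bound for
the density of $\tau$ give
\[
\E\big(\one_G|E(s+i\tau)-P(s+i\tau)|^2\big)\ll N^{-\theta'},
\]
while \eqref{series} gives
\[
\E|E_X(s)-P_X(s)|^2\le\sum_{n>N/2}\frac{r(n)^2}{n^{2\sigma}}\ll N^{-\theta'}.
\]

It remains to compare the two polynomials. Extend $W$ completely multiplicatively,
so that $X(n)=n^{-i\tau}W(n)$. Since $\sum_{p^k\|n}kp\le n$,
\[
\E|1-W(n)|^2=2-2\prod_{p^k\|n}\Big(1-\frac{kp}Y\Big)_+
\le2\min\Big(1,\frac nY\Big)\le2\Big(\frac nY\Big)^{\theta'}.
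\]
As $W$ and $\tau$ are independent, \eqref{orth} now yields
\[
\E|P(s+i\tau)-P_X(s)|^2
=\sum_{n\le N}\frac{r(n)^2\phi(n/N)^2}{n^{2\sigma}}\,\E|1-W(n)|^2\ll Y^{-\theta'}.
\]
Since $Y\le N$, the three estimates prove \eqref{pointwise}. \qed

\section{Proof of Theorem~\ref{main}}

\subsection{The asymptotic formula}

Choose $\theta$ with $3\delta<\theta<\min(1,2\sigma_1-1)$. Let $\cD$ be the disc of
Lemma~\ref{jensen} for $\alpha=(1+\theta)/2$, and take $\tau$, $X$ and $G$ from
Theorem~\ref{coupling}. Put
\[
V_T=\one_G\,\nu(f_\tau),\qquad V=\nu(E_X),\qquad c=\E V.
\]
The law of $X$ does not depend on $T$, so neither does $c$. Lemma~\ref{jensen}
gives $\nu(f)^k\ll1+\max_{\cD}|f|^2$ for each fixed $k\ge1$. Hence, by
\eqref{moments} and Theorem~\ref{coupling},
\begin{equation}\label{countmoments}
\E V^k+\E V_T^k\ll1.
\end{equation}
In particular $0\le c<\infty$.

By Lemma~\ref{jensen} and (i), $\nu(f_u)\ll\log T$ for $T\le u\le2T$. A zero
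$\beta+i\gamma$ of $E$ with $\sigma_1<\beta\le\sigma_2$ is counted by $\nu(f_u)$
exactly when $|u-\gamma|\le1/2$. Also, the density $g$ of $\tau$ satisfies
$\int_T^{2T}|1/T-g(u)|\,du=1-\Prob(G)$. Therefore
\begin{equation}\label{average}
\frac{N_E(\sigma_1,\sigma_2;T)}T
=\frac1T\int_T^{2T}\nu(f_u)\,du+O\Big(\frac{\log T}T\Big)
=\E V_T+O\Big(\frac{\log T}{T^{1/4}}\Big).
\end{equation}

Let $\lambda=(\log T)^{-\theta/3}$. By Rouch\'e's theorem, $V_T=V$ whenever $G$
holds and
\[
\max_{\cD}|f_\tau-E_X|\le\lambda<\min_{\partial R}|E_X|.
\]
Theorem~\ref{coupling}, Chebyshev's inequality and Lemma~\ref{small} thus give
\[
\Prob(V_T\ne V)\ll T^{-1/4}+\lambda^{-2}(\log T)^{-\theta}+\lambda^{1-2\eta}
\ll\lambda^{1-2\eta}.
\]
By H\"older's inequality and \eqref{countmoments} with $k=1/\eta$,
\[
|\E V_T-c|\ll\Prob(V_T\ne V)^{1-\eta}\ll\lambda^{1-3\eta}\ll(\log T)^{-\delta},
\]
provided that $\eta$ is small enough. With \eqref{average}, this proves the formula.

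\subsection{Completion of the proof of Theorem~\ref{main}}

Suppose that $\sigma_1\le1$. We must show that $\Prob(V\ge1)>0$. By orthogonality
of characters, $\sum_jc_j$ is $0$ or $w$, whereas $c_1=w/h$. As $h>1$, the number
$m$ of nonzero $c_j$ is at least two. We can therefore fix $\bz$ with
$\sum_jc_je^{z_j}=0$, by making the nonzero terms the $m$th roots of unity.
We shall adjust finitely many $X(p)$ so that $\bZ$ takes the value $\bz$ at an
interior point of $R$.

Let $H$ be large; the implied constants below do not depend on it. By
Lemma~\ref{basis}, $\sum_{p\in\cP_j}p^{-\sigma_1}$ diverges. So each $\cP_j$ has
four disjoint finite subsets, on each of which $\sum p^{-\sigma_1}$ lies in
$(H,H+1)$. Fix $\sigma\in(\sigma_1,\sigma_2)$ so close to $\sigma_1$ that the same
is true of $\sum p^{-\sigma}$. Let $S$ be the union of these $4J$ sets.

For $\bu$ in the cube $\mathcal K=\{\bu:|\Re u_j|,|\Im u_j|\le1\text{ for all }j\}$,
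define $x_p(\bu)$ on the four subsets of $\cP_j$ to be, respectively,
\[
e^{i\arccos\Re u_j},\qquad e^{-i\arccos\Re u_j},\qquad
ie^{i\arccos\Im u_j},\qquad ie^{-i\arccos\Im u_j}.
\]
These numbers have modulus one, are continuous in $\bu$, and add up to $2u_j$.

The vector $\bZ^*=\sum_{p\notin S}\bl_p(X(p)p^{-\sigma})$ satisfies
$\E|\bZ^*|^2\ll\sum_pp^{-2\sigma_1}\ll1$. So with probability at least $1/2$ we have
$\bZ^*=O(1)$ and the series for $\bZ(s)$ converges in $\Re s>1/2$. This event depends
only on $(X(p))_{p\notin S}$. Fix any values of these variables for which it
holds, and set $X(p)=x_p(\bu)$ for $p\in S$. By \eqref{local},
\[
\bZ(\sigma)-\bz=\sum_{j\le J}\big(2Hu_j-e_j(\bu)\big)\ba_j,
\]
where the functions $e_j$ are continuous and $O(1)$. If $H$ is large enough,
$\bu\mapsto(e_j(\bu)/2H)_{j\le J}$ maps $\mathcal K$ into itself. By Brouwer's theorem
it has a fixed point, and there $\bZ(\sigma)=\bz$, so $E_X(\sigma)=0$.

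The function $E_X$ is not identically zero, since it is a nonzero Dirichlet series
in $\Re s>1$. It also depends continuously on $(X(p))_{p\in S}$, locally uniformly
in $s$. By Hurwitz's theorem, $V\ge1$ on a nonempty open subset of the
finite-dimensional torus of values $(X(p))_{p\in S}$. Such a set has positive
measure, so Fubini's theorem gives $\Prob(V\ge1)>0$. \qed

\begin{rem}[Non-fundamental discriminants]
The statement in \cite{GL} does not ask that $D$ be fundamental, although the
identity \eqref{hecke} used there requires it. Our proof also covers the wider
reading. Dividing $Q$ by its content does not move the zeros, so let $Q$ be
primitive, belonging to the order of conductor $q$ in $K$. The class group of this
order maps onto that of $K$ and so is nontrivial. With this group and this order's
unit count, and with $L(s,\chi)$ summed over invertible ideals, \eqref{hecke} and
(i)--(iii) remain true (see \cite[\S\S7--9]{Co} for the ideal theory). Invertible
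ideals are locally principal, so $L(s,\chi)$ is still an Euler product, with new
factors $F(p^{-s})$ only for $p\mid q$. We used the expansion \eqref{local} only
for $|x|\le p^{-\alpha}$ with fixed $\alpha>1/2$. It therefore suffices to check that
$F(x)$ is holomorphic and nonzero for $|x|<p^{-1/2}$. For the principal character,
compare Kaneko \cite{Ka}.

Let $p^m\|q$ and $\cO_i=\mathbb Z_p+p^i(\cO_K\otimes\mathbb Z_p)$. The character $\chi$
induces a character $\psi$ of $(K\otimes\mathbb Q_p)^\times$ that is trivial on $p$ and
on $\cO_m^\times$. Let $e\ge0$ be least with $\psi$ trivial on $\cO_e^\times$. For $i\ge e$
let $F_i(x)$ be the sum of $\psi(a)x^{v_p(\mathfrak Na)}$ over the invertible ideals
$a\cO_i\subseteq\cO_i$, and put $F_i=0$ for $i<e$. Then $F=F_m$. For $i\ge\max(e,1)$ the
nonunits of $\cO_i$ form $p\cO_{i-1}$, so
\[
F_i=1+[\cO_{i-1}^\times:\cO_i^\times]\,x^2F_{i-1}.
\]
The index is $p$ for $i\ge2$ and $p-\kappa$ for $i=1$, where $\kappa=1,-1,0$ according as
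$p$ is split, inert or ramified in $K$. Put $\Phi_i=1-(1-px^2)F_i$. Then
$\Phi_i=px^2\Phi_{i-1}$ for $i>\max(e,1)$. If $e\ge1$, then $\Phi_e=px^2$. If $e=0$, then
$1/F_0=(1-\mu_1x)(1-\mu_2x)$ with $|\mu_l|\le1$, $\mu_1+\mu_2$ real and $\mu_1\mu_2=\kappa$,
and therefore
\[
\Phi_1=x^2\prod_{l=1,2}\frac{px-\overline\mu_l}{1-\mu_lx},\qquad
p|1-\mu_lx|^2-|px-\overline\mu_l|^2=(p-|\mu_l|^2)(1-p|x|^2)>0.
\]
In both cases $F$ is holomorphic and $|\Phi_m|\le p|x|^2<1$, so $F(x)\ne0$.
\end{rem}

\end{document}
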